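\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of Minimax Bounds for\\ Density Estimation with Adversarial Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Singh, Uppal, Li, Li, Zaheer and P\'oczos gave upper and lower bounds on the minimax risk of density estimation under adversarial losses, when densities and discriminators are both described by weighted norms of their basis coefficients. We give short, self-contained proofs of both bounds. The lower bound comes from one use each of Jensen's inequality and the Cauchy--Schwarz inequality. It needs no packing, no reduction to hypothesis testing, and neither Fano's nor Assouad's lemma, and it holds under weaker hypotheses and with a better constant. In the upper bound, a count of index tuples replaces Rosenthal's inequality. We deduce the Sobolev rates for all orders of smoothness. At one critical order, the rate originally stated needs an extra factor of $\sqrt{\log n}$.
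\end{abstract}

\section{Introduction}

How well a distribution can be learned from samples depends on how the error is measured. Classical nonparametric theory mostly uses $\L^p$ distances between densities~\citep{tsybakov}. Generative adversarial networks instead compare two distributions through the means they assign to a class $\F_D$ of test functions, called \textit{discriminators}. This leads to the \textit{adversarial loss}, or integral probability metric,
\begin{equation}
d_{\F_D}(P,Q) := \sup_{f \in \F_D} \left| \int f \, dP - \int f \, dQ \right|.
\label{eq:loss}
\end{equation}
Wasserstein-$1$ distance, total variation and maximum mean discrepancy are all examples.

\citet{singh} analyzed this loss when $\F_D$ and the class $\F_G$ of candidate distributions are generalized ellipses in an arbitrary orthonormal basis. Their main result is a pair of bounds: an upper bound for the orthogonal series estimator (their Theorem~1) and a minimax lower bound (their Theorem~3). Together these give the rates over Sobolev classes (their Example~4).

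\subsection{Lower Bounds without Testing}

Most of the work lies in the lower bound. The usual proofs hide $m$ signs in a density, convert an estimator into one or more hypothesis tests, and show that the tests must often fail. We keep the signs and omit the tests.

Let $\ell$ be the total error made in estimating the signs. If the data were drawn from the uniform density, they would be independent of the signs, and the mean of $e^{-2\ell}$ would be exponentially small in $m$. The Cauchy--Schwarz inequality carries this fact over to the actual data. The price is the second moment of a likelihood ratio, and orthonormality gives that moment exactly.

The \textbf{main contribution of this paper} is the resulting proof of the lower bound. We also shorten the proof of the upper bound, so that the whole result is established without citing any theorem beyond the inequalities of H\"older and Jensen. The later results of \citep{singh}, on adaptation, neural networks and sampling, are not discussed here.

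{\bf Paper Organization:}
Section~\ref{sec:notation} sets up the problem, and Section~\ref{sec:related} compares our argument with earlier ones. Sections~\ref{sec:upper} and~\ref{sec:lower} state the two bounds, and Section~\ref{sec:examples} applies them to Sobolev classes. Complete proofs are in the Appendix.

\section{Problem Statement and Notation}
\label{sec:notation}

{\bf Formal Problem Statement:}
The data $X_{1:n} = X_1,\dots,X_n$ are IID from an unknown $P \in \F_G$ on $\X = [0,1]^d$. The quantity of interest is
\[
M(\F_D,\F_G) := \inf_{\hat P} \sup_{P \in \F_G} \E \left[ d_{\F_D}(P,\hat P) \right].
\]
Estimators may be randomized and may return any finite signed measure. Our lower bounds therefore also apply to estimators with values in $\F_G$. Our upper bounds apply to those up to a factor of $2$, since an estimate can be replaced by an almost nearest element of $\F_G$.

\subsection{Notation}

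We write $[n] = \{1,\dots,n\}$, $\lambda$ for Lebesgue measure, $\|\cdot\|_p$ for the $\ell^p$ norm of a sequence, and $p'$ for the conjugate exponent of $p$. A measure with a density is identified with that density. Constants in $\lesssim$ and $\asymp$ do not depend on $n$.

Let $\B$ be an orthonormal basis of $\L^2_\lambda$ made of bounded real functions. Either $\B = \{\phi_z\}_{z \in \Z}$, or $\B = \{1\} \cup \{\phi_z\}_{z \in \Z}$. We call the second case \textit{centered}; it is the setting of the lower bound in \citep{singh}. Put $\tilde f_z := \int f \phi_z \, d\lambda$ and $\tilde P_z := \int \phi_z \, dP$. Given exponents $p,q \in [1,\infty]$, radii $L_D,L_G > 0$ and non-negative weights $a_z,b_z$, the two generalized ellipses are
\begin{align*}
\F_D &:= \big\{ \text{bounded Borel functions } f : \|\{a_z \tilde f_z\}_{z \in \Z}\|_p \le L_D \big\}, \\
\F_G &:= \big\{ \text{probability measures } P : \|\{b_z \tilde P_z\}_{z \in \Z}\|_q \le L_G \big\}.
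\end{align*}
The upper bound, but not the lower bound, requires that means can be computed from coefficients:
\begin{equation}
\int f \, dP = \sum_{\phi \in \B} \left( \int f\phi \, d\lambda \right) \left( \int \phi \, dP \right)
\quad \text{for all } f \in \F_D.
\label{eq:expansion}
\end{equation}
This is Parseval's identity if $P$ has a density in $\L^2_\lambda$. It follows by termwise integration if the expansion of each $f$ converges uniformly. These are the two situations covered by the proof in \citep{singh}, and Appendix~\ref{app:upper} shows that some such assumption is necessary.

\section{Related Work}
\label{sec:related}

\textbf{Fano's method:}
The lower bound of \citep{singh}, which builds on \citet{liang2017}, extracts a well-separated subset of a hypercube of densities by the Varshamov--Gilbert bound. It then bounds Kullback--Leibler divergences and applies a version of Fano's lemma \citep[Theorem 2.5]{tsybakov}. See \citep{liang2021} for a later treatment of Sobolev classes and \citep{uppal} for Besov classes.

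\textbf{Assouad's method:}
The shortest route we know of in the literature is Assouad's lemma \citep[Theorem 2.12]{tsybakov}, used for Wasserstein loss by \citet{nilesweed}. Written out in full, that route has four steps. One splits the risk into a two-point test for each coordinate, bounds each testing error through total variation, passes to Hellinger distance and tensorizes, and estimates the Hellinger distance between neighboring densities. Our proof uses none of these steps. It treats all coordinates at once and compares each density only with the uniform one.

\textbf{Change of measure:}
Comparing the joint law of parameter and data with a law under which they are independent is an established idea. \citet{zhang} bounds Bayes risks through exponential moments of the loss. \citet{duchi} dispense with packings in Fano's method, and \citet{chen} treat general $f$-divergences. \citet{venkataramanan} replace Fano's inequality by a R\'enyi-divergence bound for multiple testing, with density estimation among their applications. Closest to our argument are the H\"older bounds of \citet{esposito}, of which our Cauchy--Schwarz step is a special case (see also \citep{atar,esposito2026}). We claim no new general inequality. Our point is that, for the exponential of the $\ell^1$ error on the full hypercube, both resulting moments factor, and the theorem follows at once.

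\textbf{Other ingredients:}
The bias--variance split in our upper bound is that of \citep{singh}, as are the hypercubes of densities and discriminators in our lower bound. Counting tuples to bound even moments is the classical proof of Khintchine's inequality. The bump functions used for Sobolev classes are standard \citep{tsybakov,liang2017}. Logarithmic factors at critical smoothness are familiar from optimal matching \citep{akt}, and \citet{liu} recently determined them for locally private estimation under Besov losses.

\section{Upper Bound for Series Estimators}
\label{sec:upper}

For a finite set $Z \subseteq \Z$, the series estimator is
\[
\hat P_Z := \sum_{z \in Z} \hat P_z \phi_z,
\quad \text{where} \quad
\hat P_z := \frac1n \sum_{i=1}^n \phi_z(X_i).
\]
In the centered case we add the constant $1$ to $\hat P_Z$.

\begin{theorem}[Upper Bound]
\label{thm:upper}
Let $1 < p \le \infty$ and $1 \le q \le \infty$, and define $r$ by $1/r = \max\{0,\, 1 - 1/p - 1/q\}$. Let $c_{p'} = 1$ if $p' \le 2$, and $c_{p'} = 2\lceil p'/2 \rceil$ otherwise. For every finite $Z \subseteq \Z$ and every $P \in \F_G$ satisfying~\eqref{eq:expansion},
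\begin{equation}
\E \left[ d_{\F_D}(P,\hat P_Z) \right]
\le L_D \frac{c_{p'}}{\sqrt n} \norm{\left\{ \frac{\|\phi_z\|_{\L^\infty_P}}{a_z} \right\}_{z \in Z}}_{p'}
+ L_D L_G \norm{\left\{ \frac{1}{a_z b_z} \right\}_{z \in \Z \setminus Z}}_r,
\label{eq:upper}
\end{equation}
where the right side is read as $\infty$ if a denominator vanishes.
\end{theorem}

This is Theorem~1 of \citep{singh}, with the constant made explicit. Two boundary cases of the original statement need interpretation. When $1/p + 1/q > 1$, the exponent printed there is negative and should be read as $r = \infty$. When $p = 1$, the statement is true only with $c_\infty = \infty$, as Appendix~\ref{app:upper} shows.

\section{Minimax Lower Bound}
\label{sec:lower}

\begin{theorem}[Minimax Lower Bound]
\label{thm:lower}
Let $\B$ be centered, let $p,q \in [1,\infty]$, and let $Z \subseteq \Z$ be finite and non-empty. Take any positive numbers $A \ge \|\{a_z\}_{z \in Z}\|_p$ and $B \ge \|\{b_z\}_{z \in Z}\|_q$. If
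\begin{equation}
B \ge 2 L_G \sqrt n
\quad \text{and} \quad
\frac{L_G}{B} \Big\| \sum_{z \in Z} |\phi_z| \Big\|_{\L^\infty_\lambda} \le 1,
\label{eq:conditions}
\end{equation}
then $\displaystyle M(\F_D,\F_G) \ge \frac{L_D L_G |Z|}{8AB}$.
\end{theorem}

Theorem~3 of \citep{singh} appears there in two forms, and Theorem~\ref{thm:lower} contains both. The form in their appendix takes $A = |Z|^{1/p} \max_Z a_z$ and $B = |Z|^{1/q} \max_Z b_z$. The form in their main text has $p,q \ge 2$ and replaces both powers of $|Z|$ by $|Z|^{1/2}$. Each form assumes
\[
B \ge 16 L_G \sqrt{n/\log 2}
\quad \text{and} \quad
\frac{2L_G}{B} \sum_{z \in Z} \|\phi_z\|_{\L^\infty_\lambda} \le 1,
\]
which imply~\eqref{eq:conditions}, and each has $64$ where we have $8$.

The proof, in Appendix~\ref{app:lower}, places a random sign on each coefficient in $Z$. The first condition in~\eqref{eq:conditions} keeps the signs hard to estimate, and the second keeps the densities non-negative. They are allowed to vanish, because we never divide by them.

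\section{Examples}
\label{sec:examples}

We use the centered real Fourier basis $\phi_z(x) = \cos(2\pi\langle z,x\rangle) + \sin(2\pi\langle z,x\rangle)$, indexed by $\Z = \mathbb{Z}^d \setminus \{0\}$. Write $|z| := \|z\|_\infty$. Then $|\phi_z| \le \sqrt2$, and
\[
\|f\|_{(u)} := \Big( \sum_{z \in \Z} |z|^{2u} \tilde f_z^{\,2} \Big)^{1/2}
\]
is the periodic Sobolev seminorm of order $u$.

\begin{example}[Sobolev Spaces]
\label{ex:sobolev}
Let $s,t \ge 0$, $p = q = 2$, $a_z = |z|^s$ and $b_z = |z|^t$, and denote the two ellipses by $\W^{s,2}$ and $\W^{t,2}$. For any radii $L_D,L_G > 0$ and for $n \ge 2$,
\begin{equation}
M(\W^{s,2},\W^{t,2}) \asymp
\begin{cases}
n^{-\frac{s+t}{2t+d}} & \text{if } s < d/2, \\[2pt]
\sqrt{(\log n)/n} & \text{if } s = d/2, \\[2pt]
n^{-1/2} & \text{if } s > d/2.
\end{cases}
\label{eq:sobolev}
\end{equation}
In all three cases the rate is attained by $\hat P_Z$ with $Z = \{z \in \Z : |z| \le n^{1/(2t+d)}\}$.
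\end{example}

For $s \ne d/2$, this is the rate in Example~4 of \citep{singh}. Their lower bound theorem yields the nonparametric rate only for $t > d/2$, while the proof in Appendix~\ref{app:examples} covers every $t \ge 0$. For $s = d/2$, their example states the rate $n^{-1/2}$, which \eqref{eq:sobolev} shows to be too small. The discrepancy comes from a sum that grows logarithmically in this case, and it does not affect their two general theorems.

\section{Conclusions}

Both bounds of \citep{singh} have short proofs from first principles. The lower bound rests on two elementary moments: one factors over the observations, and the other over the hidden signs. The same computation handles every order of Sobolev smoothness.

\appendix

\section{Proof of Upper Bound}
\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume the right side of~\eqref{eq:upper} is finite. Put $\Delta_z := \tilde P_z - \hat P_z$ and $\beta_z := \|\phi_z\|_{\L^\infty_P}$. By~\eqref{eq:expansion}, every $f \in \F_D$ satisfies
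\[
\int f \, d(P - \hat P_Z)
= \sum_{z \in Z} (a_z \tilde f_z) \frac{\Delta_z}{a_z}
+ \sum_{z \notin Z} (a_z \tilde f_z)(b_z \tilde P_z) \frac{1}{a_z b_z}.
\]
(In the centered case the constant terms cancel.) Since $1/p + 1/q + 1/r \ge 1$, H\"older's inequality for sequences bounds the absolute value of the second sum by the second term of~\eqref{eq:upper}. It bounds that of the first sum by $L_D (\sum_{z \in Z} |\Delta_z/a_z|^{p'})^{1/p'}$. Neither bound depends on $f$. By Jensen's inequality, it remains to show that
\[
\big( \E |\Delta_z|^{p'} \big)^{1/p'} \le c_{p'} \beta_z / \sqrt n.
\]
For $p' \le 2$, this follows from $\E \Delta_z^2 \le \beta_z^2/n$. Otherwise let $k := \lceil p'/2 \rceil$ and $Y_i := \tilde P_z - \phi_z(X_i)$, and expand
\[
\E (n\Delta_z)^{2k} = \sum_{i_1,\dots,i_{2k} \in [n]} \E[Y_{i_1} \cdots Y_{i_{2k}}].
\]
A term vanishes if some index occurs exactly once, so each non-zero term has at most $k$ distinct indices. Such a tuple is a composition of maps $[2k] \to [k] \to [n]$, so there are at most $k^{2k} n^k$ of them. Each term is at most $(2\beta_z)^{2k}$. Hence $(\E \Delta_z^{2k})^{1/(2k)} \le 2k\beta_z/\sqrt n$, which suffices because $p' \le 2k$.
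\end{proof}

The next two remarks are not part of the proof. They show that our reading of the original statement loses nothing.

\textbf{The case $p = 1$:}
Take $d = 1$, the centered Walsh basis, $P = \lambda$, $a_z \equiv 1$ and $b_z \equiv T$. Let $Z$ index $m$ Rademacher functions. Independently for each $z \in Z$, we have $|\hat P_z| = 1$ with probability $2^{1-n}$. The risk is $L_D \E \max_{z \in Z} |\hat P_z|$, which tends to $L_D$ as $m \to \infty$. The right side of~\eqref{eq:upper} is $L_D c_\infty/\sqrt n + L_D L_G/T$. Letting $T \to \infty$ forces $c_\infty \ge \sqrt n$ for every $n$.

\textbf{Assumption~\eqref{eq:expansion}:}
Let $P$ have a density outside $\L^2_\lambda$. The functional $g \mapsto \int g \, dP$ on bounded functions is then discontinuous in the $\L^2_\lambda$ norm, so its kernel is dense in $\L^2_\lambda$. Gram--Schmidt gives a basis of bounded functions with $\tilde P_z = 0$ for all $z$. Take $p = q = 2$, $a_z \equiv b_z \equiv 1$ and $Z = \emptyset$. The discriminator $f \equiv L_D$ shows that the left side of~\eqref{eq:upper} is at least $L_D$. The right side is $L_D L_G$, which is smaller when $L_G < 1$.

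\section{Proof of Lower Bound}
\label{app:lower}

We first show that signs hidden in nearby densities cannot be estimated accurately. Theorem~\ref{thm:lower} needs only the case $h \equiv 1$ of the following lemma.

\begin{lemma}[Estimating Random Signs]
\label{lem:signs}
Let $h > 0$ and $h_\tau$, for $\tau \in \{-1,1\}^m$, be probability densities with $\int (h_\tau - h)^2/h \, d\lambda \le \kappa$ for all $\tau$. Draw $\tau$ uniformly, and then draw $X_{1:n}$ IID from $h_\tau$. Every $\R^m$-valued function $V$ of the data, possibly randomized, satisfies
\[
\E \|\tau - V\|_1 \ge \frac m4 - \frac{n\kappa}{2}.
\]
\end{lemma}

\begin{proof}
Put $\ell := \|\tau - V\|_1$ and $\Lambda := \prod_{i=1}^n h_\tau(X_i)/h(X_i)$. Let $\E_0$ denote expectation when the data are instead IID from $h$, independently of $\tau$. Since $\int h_\tau^2/h \, d\lambda \le 1 + \kappa$,
\[
\E_0 \Lambda^2 \le (1+\kappa)^n \le e^{n\kappa}.
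\]
Under $\E_0$, the signs remain independent and uniform given $V$. One of the two values of $\tau_j$ is at distance at least $1$ from $V_j$, so
\[
\E_0 e^{-2\ell} \le \left( \frac{1 + e^{-2}}{2} \right)^m \le e^{-m/2}.
\]
Jensen's inequality and the Cauchy--Schwarz inequality now give
\[
e^{-\E\ell} \le \E e^{-\ell} = \E_0 \big[ \Lambda e^{-\ell} \big]
\le \sqrt{\E_0 \Lambda^2 \cdot \E_0 e^{-2\ell}} \le e^{n\kappa/2 - m/4}. \qedhere
\]
\end{proof}

The adversary turns this error into loss by choosing signs of its own.

\begin{lemma}[Hypercube Bound]
\label{lem:cube}
Let $\psi_1,\dots,\psi_m$ be bounded orthonormal functions with integral zero, and put $g_\tau := \sum_j \tau_j \psi_j$. Suppose $\epsilon,\delta > 0$ satisfy $n\epsilon^2 \le 1/4$, and suppose $1 + \epsilon g_\tau \in \F_G$ and $\delta g_\tau \in \F_D$ for all $\tau \in \{-1,1\}^m$. Then $M(\F_D,\F_G) \ge \epsilon\delta m/8$.
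\end{lemma}

\begin{proof}
Put $h_\tau := 1 + \epsilon g_\tau$. Given an estimator $\hat P$, put $V_j := \epsilon^{-1} \int \psi_j \, d\hat P$. Testing against the discriminators $\delta g_\sigma$ gives
\[
d_{\F_D}(h_\tau,\hat P)
\ge \max_{\sigma \in \{-1,1\}^m} \epsilon\delta \sum_j \sigma_j (\tau_j - V_j)
= \epsilon\delta \|\tau - V\|_1.
\]
Lemma~\ref{lem:signs} applies with $h \equiv 1$ and $\kappa = m\epsilon^2$. The risk averaged over $\tau$ is therefore at least $\epsilon\delta(m/4 - m/8)$, and so is the worst-case risk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:cube} to $\{\phi_z\}_{z \in Z}$, with $\epsilon = L_G/B$ and $\delta = L_D/A$. The conditions~\eqref{eq:conditions} give $n\epsilon^2 \le 1/4$ and $1 + \epsilon g_\tau \ge 0$. The choice of $B$ and $A$ gives $1 + \epsilon g_\tau \in \F_G$ and $\delta g_\tau \in \F_D$.
\end{proof}

\section{Proofs for Section~\ref{sec:examples}}
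\label{app:examples}

We prove~\eqref{eq:sobolev}. Below, $C$ is a large constant and $c > 0$ a sufficiently small one, both independent of $n$. We use repeatedly that the number of $z \in \Z$ with $|z| = j$ is of order $j^{d-1}$.

\textbf{Upper bounds:}
Every $P \in \W^{t,2}$ has square-summable Fourier coefficients, hence a density in $\L^2_\lambda$, so \eqref{eq:expansion} holds. Let $\zeta := n^{1/(2t+d)}$. Theorem~\ref{thm:upper} bounds the risk by a constant times
\[
n^{-1/2} \Big( \sum_{1 \le j \le \zeta} j^{d-1-2s} \Big)^{1/2} + \zeta^{-s-t}.
\]
The sum is of order $\zeta^{d-2s}$, $\log n$ or $1$, according as $s < d/2$, $s = d/2$ or $s > d/2$. Since $n^{-1/2} = \zeta^{-t-d/2}$, this gives all three upper bounds.

\textbf{Lower bound for $s > d/2$:}
Apply Theorem~\ref{thm:lower} to a single frequency with $|z| = 1$, taking $A = 1$ and $B = \max\{1, 2L_G\sqrt n\}$.

\textbf{Lower bound for $s < d/2$:}
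Fix a smooth function $\psi$ with compact support in $(0,1)^d$, $\int \psi = 0$ and $\int \psi^2 = 1$. Let $K := \lceil n^{1/(2t+d)} \rceil$. The $m = K^d$ functions
\[
\psi_j(x) := K^{d/2} \psi(Kx - j), \qquad j \in \{0,\dots,K-1\}^d,
\]
have disjoint supports, and so are orthonormal. Fix an integer $k \ge \max\{s,t,1\}$. By disjointness and Parseval's identity, each $g_\tau = \sum_j \tau_j \psi_j$ satisfies
\[
|g_\tau| \le C K^{d/2}, \qquad
\|g_\tau\|_{(0)}^2 = K^d, \qquad
\|g_\tau\|_{(k)}^2 \le \sum_{i=1}^d \int (\partial_i^k g_\tau)^2 \, d\lambda \le C K^{2k+d}.
\]
For $0 \le u \le k$ we have $|z|^{2u} \le K^{2u} + K^{2u-2k}|z|^{2k}$, and hence $\|g_\tau\|_{(u)} \le C K^{u+d/2}$. Lemma~\ref{lem:cube} therefore applies with $\epsilon = cK^{-t-d/2}$ and $\delta = cK^{-s-d/2}$. It gives
\[
M(\W^{s,2},\W^{t,2}) \ge c^2 K^{-s-t}/8 \gtrsim n^{-\frac{s+t}{2t+d}}.
\]

\textbf{Lower bound for $s = d/2$:}
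Now let $\zeta := n^{1/(2t+2d)}$, $Z := \{z \in \Z : |z| \le \zeta\}$ and $\epsilon := c/\sqrt n$. Since $|Z| \le (3\zeta)^d$ and $\zeta^{t+d} = \sqrt n$, we have $\epsilon \sum_{z \in Z} |\phi_z| \le 1/2$ and $\epsilon \zeta^t |Z|^{1/2} \le L_G$. Thus $h_\tau := 1 + \epsilon \sum_{z \in Z} \tau_z \phi_z$ lies in $\W^{t,2}$ for every $\tau \in \{-1,1\}^Z$.

Draw $\tau$ uniformly, and for an estimator $\hat P$ put $V_z := \epsilon^{-1} \int \phi_z \, d\hat P$. Fix $z$ and condition on the other signs. Lemma~\ref{lem:signs}, with $m = 1$, $h = h_\tau - \epsilon\tau_z\phi_z \ge 1/2$ and $\kappa = 2\epsilon^2$, gives
\[
\E |\tau_z - V_z| \ge 1/4 - c^2 \ge 1/8.
\]
Let $S := \sum_{z \in Z} |z|^{-d} \asymp \log n$. For every choice of signs $\sigma_z$, the function $L_D S^{-1/2} \sum_{z \in Z} \sigma_z |z|^{-d} \phi_z$ lies in $\W^{d/2,2}$. Maximizing over these signs, as in Lemma~\ref{lem:cube}, yields
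\[
\E \left[ d_{\W^{d/2,2}}(h_\tau,\hat P) \right]
\ge \frac{L_D \epsilon}{\sqrt S} \sum_{z \in Z} |z|^{-d} \, \E |\tau_z - V_z|
\ge \frac{L_D \epsilon \sqrt S}{8}
\asymp \sqrt{\frac{\log n}{n}}.
\]
This completes the proof of~\eqref{eq:sobolev}. \qed

\end{document}
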